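\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cp}{\Theta}
\newcommand{\ang}{\mathcal A_d}
\newcommand{\W}{\mathcal W}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[1]{\smallskip\noindent{\it Claim #1:} }
\newcommand{\pfclaim}[1]{\smallskip\noindent{\it Proof of Claim #1:} }
\newcommand{\pf}[1]{\smallskip\noindent{\sc #1:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Wandering branch points and critical portraits of complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

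\part*{Introduction}

The rational lamination of a polynomial with connected Julia set records which rational external rays share a landing point. Kiwi~\cite{K1} (see also~\cite{K2,K3}) proved that the rational laminations of polynomials with all cycles repelling are the relations generated by critical portraits with aperiodic kneading. He showed that each lamination comes from finitely many portraits, and that it is realized by the polynomials in the impression of any one of them. Behind the finiteness lies a bound on the number of rays landing at a point with infinite orbit. In degree $d$ there are at most $2^d$, and at most $d$ far enough along the orbit.

Our purpose is to make these statements exact. We determine which kinds of branching occur on infinite orbits, how many portraits generate a given lamination, and where in parameter space the branching is found. Unless we say otherwise, polynomials are monic and centered, of degree $d$, with connected Julia set.

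\medskip
We begin in the dynamical plane. Let $z\in J(f)$ have infinite orbit. For large $n$ the number of rays landing at $f^n(z)$ is a constant, the {\it eventual valence} of $z$. If it is at least $3$, then $z$ is a {\it wandering branch point}. The {\it branching} of $f$ is the list of the eventual valences of these points, with one entry for each grand orbit. More generally, continua $Q_1,\dots,Q_r\subset J(f)$ form a {\it wandering collection} if all their forward images are pairwise disjoint. The eventual valence of $Q_j$ is the number of rays with limit set in $f^n(Q_j)$, for large $n$.

Thurston~\cite{T} proved that quadratic polynomials have no wandering branch points, and asked what happens in higher degree. Kiwi's bound was strengthened by Blokh and Levin~\cite{BL}, by Childers~\cite{C}, and finally by Blokh, Childers, Levin, Oversteegen and Schleicher~\cite{BCLOS}. By the last work, if $f$ has $N$ non-repelling cycles and a wandering collection with eventual valences $k_1,\dots,k_r\ge3$, where $r\ge1$, then
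\begin{equation}\label{FS}
N+\sum_{j=1}^r(k_j-2)\le d-2 .
\end{equation}
In the other direction, Blokh and Oversteegen~\cite{BO1,BO2} constructed wandering triangles, and cubic polynomials with a wandering branch point. Buff, Canela and Roesch~\cite{BCR} gave a second construction of such cubics. Thus \eqref{FS} is sharp for $d=3$, and the authors of~\cite{BCLOS} state their belief that it is sharp in general. To our knowledge, no wandering branch point of eventual valence greater than $3$ has been constructed. We show that every case of equality occurs:

\begin{introtheorem}\label{A}
Let $r\ge1$ and $k_1,\dots,k_r\ge3$.

(a) There is a polynomial of degree $d$ with branching $(k_1,\dots,k_r)$ if and only if $\sum(k_j-2)\le d-2$. It can be chosen with all cycles repelling and with a dendrite as Julia set.

(b) If $N=d-2-\sum(k_j-2)\ge0$, then there is a polynomial of degree $d$ with exactly $N$ non-repelling cycles and a wandering collection with eventual valences $k_1,\dots,k_r$.
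\end{introtheorem}

In particular, for every $d\ge3$ there is an infinite orbit with exactly $d$ rays landing at each of its points, so Kiwi's bound $d$ is optimal. We can also prescribe the critical points along the orbit:

\begin{introtheorem}\label{B}
Let $k\ge3$, $a\ge0$ and $\delta_1,\dots,\delta_a\ge2$. There is a polynomial of degree $d$ with an infinite orbit of eventual valence $k$, whose critical points have local degrees $\delta_1,\dots,\delta_a$ in this order, if and only if
$$k+\sum_{i=1}^a(\delta_i-1)\le d .$$
Hence, for $3\le k\le d$, the largest number of rays landing at a point of eventual valence $k$ is $k\,2^{d-k}$.
\end{introtheorem}

We turn to the description of laminations. If all cycles of $f$ are repelling, its rational lamination extends uniquely to a closed equivalence relation $\lambda(f)$ in $\R/\Z$ with unlinked classes. Multiplication by $d$ maps each class $C$ onto a class with some degree $\delta(C)$, and $C$ is {\it critical} if $\delta(C)\ge2$. The finite number in Kiwi's theorem is the following:

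\begin{introtheorem}\label{Cth}
Let $f$ have all cycles repelling. The number of critical portraits that generate its rational lamination is
$$\prod_{C}\frac1{\delta(C)}\binom{|C|}{\delta(C)-1},$$
where $C$ runs over the critical classes of $\lambda(f)$. If no critical point of $f$ is pre-periodic, this number is at most $2^{d(d-1)/2}$. The bound is attained for every $d\ge2$.
\end{introtheorem}

The enumeration behind the formula is due to Kreweras~\cite{Kr}. Gauthier and Vigny~\cite{GV} count the portraits of a critically pre-repelling map that have one set for each critical point, and Hilton~\cite{H} has a related count of sibling portraits. A hypothesis is needed for the bound. Indeed, a quadratic polynomial whose critical orbit lands on a fixed point with $p$ rays has $p$ portraits.

In parameter space, let $\ang$ be the space of critical portraits, and let $I(\cp)$ be the impression of $\cp$ in the connectedness locus~\cite[\S7]{K1}. The portraits formed by $d-1$ pairs are dense in $\ang$. Rotating the pairs independently gives local coordinates on this subset, and hence a Lebesgue measure. Every admissible branching is found everywhere, but branching is rare:

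\begin{introtheorem}\label{D}
Let $r\ge1$, $k_j\ge3$ and $\sum(k_j-2)\le d-2$.

(a) Every non-empty open subset of $\ang$ contains uncountably many portraits $\cp$ with aperiodic kneading such that each $f\in I(\cp)$ has a dendrite as Julia set and has branching $(k_1,\dots,k_r)$. Every critically pre-repelling polynomial is a limit of such polynomials.

(b) For almost every $\cp$, no polynomial in $I(\cp)$ has a wandering branch point.
\end{introtheorem}

For $d=3$, Blokh, Curry and Oversteegen proved that the portraits with a wandering triangle are dense and locally uncountable~\cite{BCO1}, and that they form a set of first category~\cite{BCO2}.

Two limitations should be stated. The inequality of~\cite{BCLOS} has further terms when the Julia set is disconnected, and we do not treat that case. In Theorem~\ref{A}(b) with $N\ge1$, the cycles that we produce are parabolic, and we do not prove that the continua are points.

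\medskip
There are three chapters.

Chapter 1 takes place in the circle and contains the main construction. We obtain wandering polygons as limits of polygons that collapse on critical chords. Postponing a collapse by a small perturbation is an idea from the cubic constructions, most explicitly~\cite{BCR}. What is new is a perturbation that rotates a list of collapses of any length, and a way for several polygons to share a single critical chord.

In Chapter 2 we pass to polynomials and prove Theorems~\ref{A}, \ref{B} and~\ref{D}.

In Chapter 3 we prove Theorem~\ref{Cth}.

\part*{Chapter 1: Collapsing Polygons}

\section{Introduction}\label{s1}

Let $\T=\R/\Z$ and $\sigma(t)=dt$. A {\bf hole} of a finite subset of $\T$ is a component of its complement. Two finite sets are {\bf unlinked} if each lies in a hole of the other. A {\bf critical portrait} is a collection $\cp=\{\cp_1,\dots,\cp_m\}$ of pairwise unlinked finite sets such that $|\cp_i|\ge2$, $\sum(|\cp_i|-1)=d-1$, and each $\sigma\cp_i$ is a single point $v_i$. We call the $v_i$ the {\bf critical values} of $\cp$. The union $\cp^\cup$ of the sets has at most $2(d-1)$ points.

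The convex hulls of the $\cp_i$ cut the unit disk into $d$ pieces. These meet $\T\setminus\cp^\cup$ in the {\bf $\cp$-classes}. Each $\cp$-class is open and has length $1/d$. It is mapped by $\sigma$ onto the complement of some critical values, injectively and preserving the cyclic order. The last two properties survive if one boundary point is added to the class.

The {\bf itinerary} of an angle is the sequence of $\cp$-classes that its orbit visits. If the orbit meets $\cp^\cup$, there are two one-sided itineraries. The portrait has {\bf aperiodic kneading} if no point of $\cp^\cup$ has a periodic one-sided itinerary. A {\bf cylinder of depth $n$} is the set of angles whose first $n$ symbols form a given word. Every word gives an open cylinder of length $d^{-n}$. So the itineraries of an angle with dense orbit contain every word.

For small $x\in\R^m$, the portrait $\cp+x$ is obtained by rotating each $\cp_i$ by $x_i$. We write $|x|=\max|x_i|$, and we label the classes of $\cp+x$ by continuity. A set $\cp_i=\{a_1,\dots,a_n\}$, listed in cyclic order, can also be replaced by $\{a_1,\dots,a_l\}-\epsilon$ and $\{a_l,\dots,a_n\}$, for $1<l<n$ and small $\epsilon>0$. This shows that portraits formed by pairs are dense in $\ang$. Starting from a single $d$-gon, it also shows that any sizes $|\cp_i|\ge2$ with $\sum(|\cp_i|-1)=d-1$ occur.

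The result of this chapter is:

\begin{theorem}\label{comb}
Let $r\ge1$, $k_1,\dots,k_r\ge3$ and $q=1+\sum(k_j-2)$. Consider a critical portrait with $m\ge q$ sets. Declare $q$ of them {\bf active}, and declare each of the others either {\bf frozen} or a {\bf passenger}. Order the passengers in any way. Then arbitrarily small rotations of the sets give uncountably many portraits $\cp$ for which there are $T^1,\dots,T^r\subset\T$ such that:

(a) For all $n\ge0$, the set $\sigma^nT^j$ has $k_j$ points and lies in one $\cp$-class.

(b) The points of the $T^j$, of the active sets and of the passengers have dense orbits.

(c) If $(j,a)\ne(j',b)$ and $L,L'$ are $\cp$-classes, then for some $n\ge0$ one of the sets $\sigma^{a+n}T^j$, $\sigma^{b+n}T^{j'}$ lies in $L$ and the other in $L'$.

(d) Each passenger is mapped by a positive iterate of $\sigma$ into the next passenger, and the last one into $T^1$.

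(e) The frozen sets contain periodic angles of pairwise distinct periods.
\end{theorem}

Note that the hypotheses force $m\ge2$ and $d\ge3$. Section~\ref{s2} provides short arcs that stay cylinders when the portrait moves. Section~\ref{s3} introduces two elementary perturbations, and Section~\ref{s4} combines them.

\section{Cylinders}\label{s2}

We call a portrait {\bf generic} if the points $\sigma^nv_i$, for $n\ge0$ and $1\le i\le m$, are pairwise distinct. For any $\cp$, the portrait $\cp+x$ is generic for almost every small $x$.

We use the following observation. Suppose that an arc $W$ is a cylinder and that a component $W'$ of $\sigma^{-1}W$ misses $\cp^\cup$. Then $W'$ is a cylinder too, because it lies in one $\cp$-class and $\sigma$ is injective there.

\begin{lemma}\label{hub}
Let $\cp^0$ be generic, with $m\ge2$ sets. For every small enough box $U=\{\cp^0+x:|x|<\epsilon\}$ there are an integer $M_0$, an angle $\theta$, and families $\W_u$, $u\ge0$, with the following properties. The family $\W_u$ consists of at least $d^{3\lfloor u/4\rfloor}$ disjoint arcs $W(\cp)$, which move continuously with $\cp\in U$, and:

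(a) Each $W(\cp)\in\W_u$ is a cylinder of depth $M=M_0+u$ for $\cp$. It contains the middle third of $W(\cp^0)$, and $\sigma^MW(\cp)\supset\cp^\cup$.

(b) The angle $\theta$ is not a critical value of any $\cp\in U$. For each neighbourhood of $\theta$ there is an arc $W$ in some $\W_u$ such that $W(\cp)$ lies in that neighbourhood for all $\cp\in U$.
\end{lemma}

\pf{Proof}
We first work with $\cp^0$, and $v_i$ denotes its critical values. Choose $0<\eta<1/(3d)$ such that the points $\sigma^nv_i$ with $0\le n\le3$ are more than $3d^4\eta$ apart. Choose $M_0$ with $d^{-M_0}<\eta$.

The set $E=\bigcup_{n<M_0}\sigma^{-n}(\cp^0)^\cup$ has fewer than $2d^{M_0}$ points. Its holes are distributed among the $d^{M_0}$ cylinders of depth $M_0$, so some cylinder $W_0$ is a single arc. Since $W_0$ has length $d^{-M_0}$, its endpoints have the same image $y$ under $\sigma^{M_0}$. By genericity, each point of $E$ lies in $\sigma^{-n}\cp^0_i$ for only one pair $(n,i)$, and this pair is determined by the image $\sigma^{M_0-n-1}v_i$. So both endpoints have the same pair $(n,i)$. Genericity also gives $y\notin(\cp^0)^\cup$. It follows that, for small $x$, the arc $W_0+d^{-n}x_i$ is a cylinder for $\cp^0+x$ and satisfies (a).

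Call an arc {\it safe} if its distance to $(\cp^0)^\cup$ exceeds $\eta$. Call an arc shorter than $\eta$ {\it exceptional} if it is within $d\eta$ of a critical value. All $d$ preimages of a non-exceptional arc are safe. An exceptional arc is within $d\eta$ of only one $v_l$, so its unsafe preimages are within $\eta$ of $\cp^0_l$. Each point of $\cp^0_l$ is that close to at most one preimage, and $|\cp^0_l|<d$ because $m\ge2$. So at least one preimage is safe.

Let $\W_u$ consist of the arcs obtained from $W_0$ by taking a safe preimage $u$ times. By the choice of $\eta$, at most one of any four consecutive arcs in such a chain is exceptional. Hence each arc of $\W_u$ has at least $d^3$ descendants in $\W_{u+4}$, which gives the count. For $W\in\W_u$ put $W(\cp^0+x)=W+d^{-n-u}x_i$. If $|x|<\min(\eta/2,\,d^{-M_0}/3)$, then the safe arcs still miss $(\cp^0+x)^\cup$, and (a) follows from the observation above.

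For (b), follow an infinite chain of safe preimages, and let $\theta$ be an accumulation point of its non-exceptional arcs. Then $\theta$ is at least $d\eta$ away from the critical values of $\cp^0$, and these move by less than $d\eta/2$.
\done

\section{Sliding and Splitting}\label{s3}

Fix $U$ and $\theta$ as in Lemma~\ref{hub}. For each $i$ choose a hole $(a_i,b_i)$ of $\cp_i$, which moves with $\cp_i$, and put $\ell_i=\{a_i,b_i\}$. The points just after $a_i$ and just before $b_i$ belong to the same $\cp$-class. We call it $L^i$.

\begin{definition}
Let $i_1,\dots,i_h$ be distinct indices and $0\le n_1<\dots<n_h$. A set $T$ of $h+1$ points is {\bf collapsing} for $\cp\in U$, with {\bf list} $(i_1,\dots,i_h)$ and {\bf times} $n_1,\dots,n_h$, if:

(i) $\sigma^{n_l}T$ contains $\ell_{i_l}$, and its other points lie in $L^{i_l}$;

(ii) for every other $n<n_h$, the set $\sigma^nT$ lies in one $\cp$-class.

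\noindent
A single point is collapsing with empty list, and in that case we put $n_h=-1$. A collapsing set is {\bf ready} if there is $\tau>n_h$ such that $\sigma^\tau T=\{\theta\}$ and $\sigma^nT$ misses $\cp^\cup$ for $n_h<n<\tau$.
\end{definition}

Exactly one pair of points is identified at each time $n_l$, so $\sigma^{n_h+1}T$ is a single point. All the conditions are open, except for the coincidences with the $\ell_{i_l}$. So a collapsing set stays collapsing under small displacements of the $\cp_i$ outside its list. It also stays collapsing if we rotate it by a small $s$ and rotate each $\cp_{i_l}$ by $d^{n_l}s$.

\begin{lemma}[Sliding]\label{slide}
Let $T$ be collapsing for $\cp\in U$. Let $c_{i_l}=d^{n_l}$, and let $0\le c_i\le d^{n_h}$ for the indices outside the list. Then there are arbitrarily small $s>0$ such that $T+s$ is collapsing and ready for $\cp+sc$.
\end{lemma}

\pf{Proof}
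Fix a small $\epsilon>0$ and a point $t\in T$. There are at least $\epsilon d^\tau-1$ values $s\in(0,\epsilon)$ with $\sigma^\tau(t+s)=\theta$. For such $s$ the point $\sigma^{\tau-1}(t+s)$ is not in $(\cp+sc)^\cup$, because $\theta$ is not a critical value.

Let $n_h<n\le\tau-2$ and $e\in\cp_i$. Since $0<d^n-c_i\le d^n$, the equation $\sigma^n(t+s)=e+c_is$ has at most $\epsilon d^n+1$ solutions in $(0,\epsilon)$. Summing over $n$ and $e$, at most $2\epsilon d^{\tau-1}+2(d-1)\tau$ values of $s$ are excluded. As $d\ge3$, this is less than $\epsilon d^\tau-1$ for large $\tau$.
\done

The second perturbation either moves the first collapse to the end of the list, or creates a new vertex.

\begin{lemma}[Splitting]\label{split}
Let $T$ be collapsing and ready for $\cp\in U$, with list $(i_1,\dots,i_h)$. Let $i$ be either $i_1$ or an index outside the list. Then there is $\rho_0>0$ with the following property. For every $\rho>0$ there are displacements of $\cp_i,\cp_{i_1},\dots,\cp_{i_h}$, smaller than $\rho$, and a set $T'$ that is collapsing whenever the other sets are displaced by less than $\rho_0$. Moreover:

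(a) If $i=i_1$, then $T'$ has list $(i_2,\dots,i_h,i_1)$, and it is obtained by moving each point of $T$ by less than $\rho$.

(b) If $i$ is outside the list, then $T'$ has list $(i_1,\dots,i_h,i)$, and $\cp_i$ is not displaced.

\noindent
In both cases $i$ receives a time greater than $n_h$, and the other indices keep their times.
\end{lemma}

\pf{Proof}
We begin by giving signs to the points of $T$. In case (a), let $t^+$ and $t^-$ be the points that $\sigma^{n_1}$ maps to $a_i$ and $b_i$ respectively, and put $n_*=n_1+1$. In case (b), let $t^+$ and $t^-$ be two copies of one point of $T$, and put $n_*=0$. For $n\ge n_*$ we have $\sigma^nt^+=\sigma^nt^-$. We denote this point by $p_n$.

Any other $t\in T$ has a last time $n\ge n_*$ at which $\sigma^nt\ne p_n$. This time is some $n_l$, and $\{\sigma^{n_l}t,p_{n_l}\}=\ell_{i_l}$. Give $t$ the sign $+$ if $\sigma^{n_l}t=a_{i_l}$, and the sign $-$ if $\sigma^{n_l}t=b_{i_l}$.

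Points that merge with each other before they reach the orbit $p_n$ have the same sign. So, for each $n_l\ge n_*$, all points of $T$ that $\sigma^{n_l}$ maps into $\ell_{i_l}\setminus\{p_{n_l}\}$ have a common sign. Give this sign to $\cp_{i_l}$.

Next we define the displacements. Take an arc $W$ of depth $M$ from Lemma~\ref{hub}, very close to $\theta$. It contains two points $\theta+y^-<\theta+y^+$ that $\sigma^M$ maps onto $\ell_i$. If the portrait is displaced by $x$ inside $U$, these points become $\theta+\xi^\pm$, where
$$\xi^\pm=y^\pm+d^{-M}x_i .$$
They still lie in a common cylinder of depth $M$. In case (b) put $x_i=0$. In case (a) let $x_i$ solve the linear equation $d^{\tau-n_1}x_i=(\xi^-+\xi^+)/2$. Then
\begin{equation}\label{between}
d^{n_1-\tau}\xi^-<x_i<d^{n_1-\tau}\xi^+ .
\end{equation}
Move each point of sign $\pm$ by $d^{-\tau}\xi^\pm$, and call the resulting set $T'$. For $n_l\ge n_*$, move $\cp_{i_l}$ by $d^{n_l-\tau}\xi^\pm$, according to its sign. All these displacements tend to $0$ as $W$ approaches $\theta$.

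Only finitely many points $\sigma^nt$ with $t\in T$ and $n<\tau$ are involved. Those that lie in a $\cp$-class stay in it, and the portrait stays in $U$, if all displacements are below a constant $\rho_0$ independent of $W$. It remains to examine the times $n_l$, and the times from $\tau$ on.

Consider the time $n_1$ in case (a). By \eqref{between}, the image of the new $t^+$ lies just after the new $a_i$, and the image of the new $t^-$ lies just before the new $b_i$. So $\sigma^{n_1}T'\subset L^i$, and there is no collapse at this time.

Consider a time $n_l\ge n_*$. The set $\sigma^{n_l}T'$ arises from $\sigma^{n_l}T$ by replacing $p_{n_l}$ with two nearby points $p^-<p^+$, and each other point with one nearby point. The points of $\ell_{i_l}\setminus\{p_{n_l}\}$ move exactly as $\cp_{i_l}$ does. There are three cases.

$\bullet$ If $p_{n_l}\notin\ell_{i_l}$, then $p^\pm\in L^{i_l}$.

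$\bullet$ If $p_{n_l}=b_{i_l}$, then $\cp_{i_l}$ has sign $+$. So $p^+$ is the new $b_{i_l}$, and $p^-$ lies just before it, in $L^{i_l}$.

$\bullet$ If $p_{n_l}=a_{i_l}$, then $\cp_{i_l}$ has sign $-$. So $p^-$ is the new $a_{i_l}$, and $p^+$ lies just after it, in $L^{i_l}$.

\noindent
In each case condition (i) holds at time $n_l$.

Finally, $\sigma^\tau T'=\{\theta+\xi^-,\theta+\xi^+\}$. This pair lies in a cylinder of depth $M$, and $\sigma^M$ maps it onto the new $\ell_i$. So $T'$ is collapsing, and the index $i$ has time $\tau+M$.
\done

\section{Wandering Polygons}\label{s4}

\pf{Proof of Theorem~\ref{comb}}
After a small rotation of its sets, the given portrait is a generic $\cp^0$. Take a small box $U$ as in Lemma~\ref{hub}. Rotate the frozen sets, inside $U$, so that (e) holds. They will not move again.

Number the sets so that $\cp_1$ is active. Divide the other active indices into disjoint sets $P_1,\dots,P_r$ with $|P_j|=k_j-2$. The polygon $T^j$ will have the indices of $P_j$ to itself, and all polygons will share the index $1$.

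\claim1 There are $\cp\in U$ and collapsing sets $T^1,\dots,T^r$ such that (d) holds, and the list of $T^j$ consists of the indices of $P_j$ followed by $1$.

\pfclaim1 We build the $T^j$ one after the other. Start with a single point. For each index of $P_j$, and lastly for the index $1$, apply Lemma~\ref{slide}, with $c_i=0$ outside the current list, and then Lemma~\ref{split}(b). Only sets with index in $P_j$ are moved, and by as little as we wish. So the polygons built earlier remain collapsing.

The iterated preimages of any angle are dense. So arbitrarily small rotations of the passengers, starting from the last one, achieve (d). This proves the claim.

\smallskip
Label the points of the polygons. Fix the iterates in (d), and the labelled target points that they reach. A {\it configuration} is a tuple $(\cp,T^1,\dots,T^r)$ as in Claim 1, with these iterates and targets. Two rules preserve the relations when something is moved slightly.

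$\bullet$ Suppose that $\cp_1$ is displaced by $x_1$, and that the list of $T^j$ ends with $1$ at time $n$. Then $T^j$ {\it follows} if we rotate it by $d^{-n}x_1$, and rotate the set that has time $n'$ in its list by $d^{n'-n}x_1$.

$\bullet$ Suppose that a passenger is mapped by $\sigma^e$ to a target that is displaced by $y$. Then the passenger {\it follows} if we rotate it by $d^{-e}y$.

\noindent
A follower never moves more than the object that it follows.

\claim2 Fix $j$. Every configuration is a limit of configurations in which all times of $T^j$ are arbitrarily large, while the other polygons keep their times.

\pfclaim2 Apply Lemma~\ref{slide} and then Lemma~\ref{split}(a) to $T^j$, letting the other polygons and the passengers follow. The followers satisfy the restriction on the $c_i$ in the first lemma, and they move by less than $\rho_0$ in the second if $\rho$ is small. They do not move any set in the list of $T^j$, because $P_1,\dots,P_r$ are disjoint. The other polygons remain collapsing, since the perturbation is as small as we wish.

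After $k_j-1$ such steps the list of $T^j$ is back in its original order, so we have a configuration again. Every time of $T^j$ now exceeds its former last time. Repeating the procedure proves the claim.

\smallskip
Let $X$ be the closure of the set of configurations in $U\times\T^{k_1+\dots+k_r}$. It is locally compact, so the Baire theorem applies. Properties (d) and (e) hold on all of $X$. Each of (a), (b), (c) is a countable conjunction of open conditions, and we check that each condition is dense.

For (a), fix $j$ and $n$. The condition holds in a configuration as soon as the first time of $T^j$ exceeds $n$. So it is dense, by Claim 2.

For (b), the conditions say that a given point visits a given arc with rational endpoints. In a configuration, every point mentioned in (b) is eventually mapped to $v_1$. By an arbitrarily small rotation of $\cp_1$, with all polygons and passengers following, we can give $v_1$ a dense orbit. Then all these conditions hold.

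For (c), let $n^j$ and $n^{j'}$ be the last times of $T^j$ and $T^{j'}$. We may assume that $n^j-a\ne n^{j'}-b$. This is automatic if $j=j'$, and otherwise it follows from Claim 2. For large $n$, the two sets in (c) are then single points of the orbit of $v_1$, a fixed positive number of steps apart. Give $v_1$ a dense orbit as before. Its itineraries contain every word, arbitrarily late, so (c) holds for some $n$.

Finally, for any given portrait $\cp^*$ the condition $\cp\ne\cp^*$ is open, and it is dense because $\cp_1$ can be rotated. So a residual subset of $X$ contains uncountably many portraits.
\done

\part*{Chapter 2: Julia Sets}

\section{Introduction}\label{s5}

In this chapter we realize the polygons of Theorem~\ref{comb} by external rays. We write $R^t_f$ for the ray of argument $t$, and $\Imp(t)$ for the corresponding prime end impression. The {\bf type} of a point is the set of arguments of the rays landing at it. Besides \eqref{FS}, we rely on the following results.

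\smallskip
(F1) \cite[\S\S11, 13]{K1} Let $f$ have all cycles repelling. The classes of $\lambda(f)$ are finite. Each class $C$ is mapped onto a class, and if $(s,t)$ is a hole of $C$ then $(\sigma s,\sigma t)$ is a hole of $\sigma C$. The class of a rational argument is the type of a periodic or pre-periodic point. Arguments whose prime end impressions meet are equivalent, and $\Imp(t)$ is a point for rational $t$. If $J(f)$ is locally connected, the classes are exactly the types.

\smallskip
(F2) \cite[Proposition 15.2]{K1} For such $f$, a portrait $\cp$ generates the rational lamination of $f$ if and only if each $\cp_i$ lies in a class of $\lambda(f)$. At least one portrait does so.

\smallskip
(F3) \cite[Theorem 4]{K1}, \cite[Theorem 1 and Definition 4.5]{K3} The impression $I(\cp)$ is never empty. If $\cp$ has aperiodic kneading and $f\in I(\cp)$, then all cycles of $f$ are repelling and $\cp$ generates its rational lamination. Moreover, angles with the same itinerary are $\lambda(f)$-equivalent.

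\smallskip
(F4) \cite[\S\S8--10]{K1} For every $\cp$ there are polynomials $g_l$ in the visible shift locus, with critical portrait exactly $\cp$, that converge to some $f\in I(\cp)$. The ray $R^t_{g_l}$ is smooth if and only if the orbit of $t$ misses $\cp^\cup$. Two smooth rays land together if and only if their arguments have the same itinerary.

\smallskip
(F5) \cite{GM}, \cite[Lemma 17.1]{K1} Let $R^t_f$ land at a point $z$ that is eventually mapped to a repelling cycle and never to a critical point. Then, for all $g$ near $f$, the ray $R^t_g$ is smooth and lands at the analytic continuation of $z$.

\smallskip
(F6) \cite{BL}, see also \cite[Theorem 1.16]{C} Call a critical class of $\lambda(f)$ {\it all-critical} if its image is a single point. Suppose that $r\ge1$ irrational classes with pairwise disjoint orbits have eventual cardinalities $k_1,\dots,k_r\ge3$. Then there are at least $1+\sum(k_j-2)$ all-critical classes.

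\smallskip
(F7) \cite[Theorem 1.1]{KvS} A non-renormalizable polynomial with connected Julia set and all cycles repelling has locally connected Julia set.

\smallskip
Two simple consequences will be used often. A class of irrational angles is never pre-periodic, because it is finite. If $\cp$ generates the lamination, a class that contains no $\cp_i$ is unlinked with all of them, so it lies in one $\cp$-class and is not critical.

\section{Dendrites}\label{s6}

\begin{proposition}\label{dend}
Let $\cp$ be given by Theorem~\ref{comb}, without frozen sets. Then $\cp$ has aperiodic kneading, and every $f\in I(\cp)$ has all cycles repelling, a dendrite as Julia set, and branching $(k_1,\dots,k_r)$.

The sets $\cp_i$ land at distinct critical points, of local degrees $|\cp_i|$. Those of the passengers lie, in their given order, on one orbit of eventual valence $k_1$. This orbit contains no other critical point.
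\end{proposition}

\pf{Proof}
All points of $\cp^\cup$ have dense orbits, so $\cp$ has aperiodic kneading and (F3) applies. In particular $J(f)$ equals the filled Julia set.

\claim1 Every critical point $c$ of $f$ has a dense orbit in $J(f)$.

\pfclaim1 Take points of the basin of infinity that tend to $f(c)$, and for each of them take two distinct preimages tending to $c$. The B\"ottcher coordinates of the two preimages differ by a non-trivial $d$-th root of unity. Passing to a subsequence, we find $t\ne\tilde t$ with $\sigma t=\sigma\tilde t$ and $c\in\Imp(t)\cap\Imp(\tilde t)$. So the class of $t$ is critical. It therefore contains some $\cp_i$, and hence an angle $t'$ with dense orbit.

Let $z$ be a periodic point, and let $s$ belong to its type. Choose $n_l$ such that $\sigma^{n_l}t'\to s$ and such that $\sigma^{n_l}t$ converges, say to $s'$. Since $\lambda(f)$ is closed, $s'$ is equivalent to $s$, so $\Imp(s')=\{z\}$. Now $f^{n_l}(c)\in\Imp(\sigma^{n_l}t)$, and prime end impressions are upper semicontinuous. Hence $f^{n_l}(c)\to z$. Periodic points are dense in $J(f)$, and the claim follows.

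\smallskip
Suppose that a compact set $K\subset J(f)$ contains a critical point and that $f^p(K)\subset K$. By Claim 1, $K\cup\dots\cup f^{p-1}(K)=J(f)$. So one of these sets has interior in $J(f)$. All its high iterates then equal $J(f)$, and hence $K=J(f)$. Thus $f$ is non-renormalizable. By (F7) its Julia set is locally connected, and so it is a dendrite.

The classes of $\lambda(f)$ are now types. By (a) of Theorem~\ref{comb} and (F3), the rays with arguments in $T^j$ land at one point $z_j$. By (a) and (b), this point has infinite orbit and eventual valence at least $k_j$. For large $n$, the type of $f^n(z_j)$ contains no $\cp_i$, so it lies in one $\cp$-class. Hence (c), applied with $L\ne L'$ and large $a,b$, shows that $z_1,\dots,z_r$ have distinct grand orbits.

The class of a passenger is mapped by a positive iterate onto the type of $z_1$, so it is not all-critical. Therefore there are at most $q=1+\sum(k_j-2)$ all-critical classes. By (F6), the eventual valence of $z_j$ is exactly $k_j$, and there is no further grand orbit of wandering branch points. Also by (F6), the active sets lie in $q$ distinct all-critical classes. The corresponding critical points have eventual valence $1$, so they are not in the grand orbit of $z_1$.

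The passengers land at distinct points of one infinite orbit, which passes through $z_1$. Thus we have $m$ distinct critical points, of local degrees at least $|\cp_i|$. Since $\sum(|\cp_i|-1)=d-1$, these degrees are exact and there are no other critical points.
\done

\pf{Proof of Theorems~\ref{A}(a) and~\ref{D}(a)}
The necessity in Theorem~\ref{A}(a) is \eqref{FS}. Conversely, suppose that $q\le d-1$. Any non-empty open subset of $\ang$ contains a portrait formed by $d-1$ pairs. Declare $q$ pairs active and the others passengers, and apply Theorem~\ref{comb} and Proposition~\ref{dend}.

Now let $f$ be critically pre-repelling, and let $\cp$ generate its rational lamination. Then $I(\cp)=\{f\}$ by~\cite[Corollary 17.2]{K1}. Take portraits $\cp^n\to\cp$ as just constructed, and $f_n\in I(\cp^n)$. The connectedness locus is compact. A diagonal argument in the definition of impressions shows that every accumulation point of the $f_n$ lies in $I(\cp)$. So $f_n\to f$.
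\done

\pf{Proof of Theorem~\ref{B}}
The necessity is contained in Kiwi's proof of his bound. It is shown at the end of~\cite[\S6]{K1} that an orbit of eventual valence $k\ge3$ omits at least $k-1$ critical values. These come from critical points off the orbit, so $\sum(\delta_i-1)+(k-1)\le d-1$.

Conversely, if the inequality holds, there is a portrait with $a$ sets of sizes $\delta_1,\dots,\delta_a$ and exactly $k-1$ further sets. Declare the former passengers and the latter active. Apply Proposition~\ref{dend} with $r=1$ and $k_1=k$.

The number of rays at the start of the orbit is $k\delta_1\cdots\delta_a$. This is at most $k\,2^{d-k}$, with equality when $a=d-k$ and all $\delta_i=2$.
\done

\section{Parabolic Cycles}\label{s7}

Here and in Chapter 3 we use the Chebyshev portrait $\cp^{Ch}$, formed by the pairs $\{i/2d,-i/2d\}$ for $1\le i\le d-1$. Its critical values belong to $\{0,1/2\}$, and each of its classes is symmetric under $t\mapsto-t$. Suppose that the closure of the orbit of $t$ misses $\{0,1/2\}$. Then it misses $(\cp^{Ch})^\cup$, and $t$ and $-t$ have the same itinerary for every small rotation $\cp^{Ch}+x$. This itinerary does not depend on $x$.

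\pf{Proof of Theorem~\ref{A}(b)}
The case $N=0$ follows from part (a), so let $N\ge1$. Choose $2d$ periodic angles in $(1/5,1/4)$ with distinct periods. If $\cp=\cp^{Ch}+x$ with $x$ small, each of them has the same itinerary as its negative. Since $d\ge3$, there are also $\cp$-classes $L\subset(-1/5,1/5)$ and $L'\subset(1/4,3/4)$.

Take such a $\cp$ from Theorem~\ref{comb}, with $q=d-1-N$ active sets and $N$ frozen sets. Let $g_l\to f$ be as in (F4).

\claim1 The polynomial $f$ has at least $N$ parabolic cycles.

\pfclaim1 If $t$ is a periodic angle in a frozen set, then $R^t_{g_l}$ is never smooth. By (F5), the ray $R^t_f$ cannot land at a repelling point, so it lands at a parabolic point. All rays landing on one cycle have the same period. So (e) of Theorem~\ref{comb} gives $N$ distinct cycles, as claimed.

\smallskip
Call $p$ {\it bad} if some ray of period $p$ lands on a parabolic cycle of $f$ or on a critical orbit. There are at most $2(d-1)$ bad periods. So two of our $2d$ angles, say $t_1$ and $t_2$, have periods that are not bad. Let $Z_0$ be the union of the cycles on which the rays of $f$ with arguments $\pm t_1,\pm t_2$ land, and let $Z_n=f^{-n}(Z_0)$.

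Fact (F5) applies to every ray landing in $Z_n$. So two such rays land together for $f$ if and only if they do for $g_l$, with $l$ large. By (F4), the rays $R^{t_i}_f$ and $R^{-t_i}_f$ land at a common point $w_i$. Since the periods differ, $w_1\ne w_2$.

Let $T$ be one of the sets $\sigma^aT^j$. For $g_l$, the rays with arguments in $T$ are smooth and land together. Their itinerary is not eventually periodic, so they land at a different point from every rational ray. Hence $T$ is unlinked with the type of each point of $Z_n$.

Cut the plane along $Z_n$ and all the rays of $f$ landing there. We have just seen that the rays of $f$ with arguments in $T$ lie in one of the resulting pieces, which we call $V_n(T)$. The sets $\overline{V_n(T)}\cap J(f)$ are connected~\cite[Lemma 12.2]{K1} and nested. So
$$Q(T)=\bigcap_{n\ge0}\overline{V_n(T)}\cap J(f)$$
is a continuum. It contains the limit sets of the rays with arguments in $T$. Also $f(Q(T))\subset Q(\sigma T)$, because $f(V_{n+1}(T))\subset V_n(\sigma T)$.

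\claim2 The continua $Q(T^1),\dots,Q(T^r)$ form a wandering collection.

\pfclaim2 Let $(j,a)\ne(j',b)$. By (c) of Theorem~\ref{comb}, for some $n$ one of the sets $\sigma^{a+n}T^j$, $\sigma^{b+n}T^{j'}$ lies in $L$ and the other in $L'$. Their pieces $V_0$ are then separated by two disjoint curves, namely the ray pairs landing at $w_1$ and at $w_2$. So the closures of these pieces are disjoint. Hence $f^{a+n}(Q(T^j))$ and $f^{b+n}(Q(T^{j'}))$ are disjoint, and so are $f^a(Q(T^j))$ and $f^b(Q(T^{j'}))$. This proves the claim.

\smallskip
The eventual valence of $Q(T^j)$ is at least $k_j$, and $f$ has at least $N$ non-repelling cycles. Since $N+\sum(k_j-2)=d-2$, inequality \eqref{FS} forces equality in each of these statements.
\done

\noindent{\bf Example:} In degree $4$, equality in \eqref{FS} can hold in three ways: one wandering quadrilateral, two wandering triangles, or one wandering triangle and one non-repelling cycle. All three occur.

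\section{Typical Portraits}\label{s8}

\pf{Proof of Theorem~\ref{D}(b)}
Almost every portrait formed by pairs is generic, and countably many boxes from Lemma~\ref{hub} cover the generic ones. So we may work in one box $U$.

For almost every $\cp\in U$ the critical values have dense orbits, so $\cp$ has aperiodic kneading. The set where $\dist(\sigma^nv_i,v_j)<n^{-2}$ has measure $O(n^{-2})$, also when $i=j$. By the Borel--Cantelli lemma, for almost every $\cp$ there is $c>0$ such that
\begin{equation}\label{dioph}
\dist(\sigma^nv_i,v_j)\ge c\,n^{-2}\qquad\text{for all } i,j \text{ and all } n\ge1 .
\end{equation}

\claim1 For almost every $\cp\in U$, all $i$ and all large $D$, the cylinder of depth $D$ that contains $v_i$ lies in an arc of length $d^{-D/4}$.

\pfclaim1 Let $u=\lceil3\log_dD\rceil$ and $u'=M_0+u+2$. For each $W\in\W_u$, the middle third of $W(\cp^0)$ contains a $d$-adic interval of length $d^{-u'}$. Let $E$ be the union of these intervals. Its measure is at least $d^{3\lfloor u/4\rfloor-u'}$, which is at least a constant times $D^{-3/4}$.

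As $\tau$ runs over the multiples of $u'$ in $[D/4,D/2]$, the events $\sigma^\tau v\in E$ are independent for Lebesgue measure in $v$. The probability that none of them occurs is at most $\exp(-c'D^{1/4}/\log D)$ for some $c'>0$. This is summable in $D$. So, for almost every $\cp$ and all large $D$, there are $\tau\in[D/4,D/2]$ and $W\in\W_u$ with $\sigma^\tau v_i\in W(\cp)$.

Pull $W(\cp)$ back along the orbit, to get arcs $W_n\ni\sigma^nv_i$ for $0\le n\le\tau$. They are shorter than $D^{-3}$. By \eqref{dioph}, if $D$ is large then $W_n$ contains no critical value for $1\le n\le\tau$. So $W_{n-1}$ misses $\cp^\cup$, and inductively it is a cylinder. Thus $W_0$ is a cylinder of depth $\tau+M_0+u\le D$ and of length at most $d^{-D/4}$. This proves the claim.

\smallskip
Fix $\cp$ with all these properties, and suppose that some $f\in I(\cp)$ has a wandering branch point. Then there is an irrational class $T$ of $\lambda(f)$ such that each $T_n=\sigma^nT$ has at least three points and lies in one $\cp$-class. The convex hulls of the $T_n$ are disjoint, so their areas tend to $0$. Hence the length of the shortest hole of $T_n$ tends to $0$.

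Each hole $(\sigma s,\sigma t)$ of $T_{n+1}$ has a unique {\it predecessor} $(s,t)$ among the holes of $T_n$. As in~\cite[\S4]{K1}, there are two possibilities. If $(s,t)$ misses $\cp^\cup$, then it lies in the $\cp$-class of $T_n$, and $\sigma$ maps it onto $(\sigma s,\sigma t)$, multiplying its length by $d$. Otherwise $(s,t)$ contains a whole set $\cp_j$, so it is longer than $1/d$. In this case $(\sigma s,\sigma t)$ contains a critical value, namely the image of the first point of $\cp^\cup$ after $s$.

Choose a large $n$ such that the shortest hole $H$ of $T_n$ is shorter than all holes of $T_0,\dots,T_{n-1}$. Then $H$ contains a critical value $v_i$. Define $D$ by $d^{-D-1}\le|H|<d^{-D}$. We can make $D$ as large as we wish. For $l<D$, the arc $\sigma^lH$ is a hole of $T_{n+l}$ shorter than $1/d$. So $T_n$ and $v_i$ lie in the same cylinder of depth $D$. By Claim 1 they lie in an arc of length $d^{-D/4}$. As $|T_n|\ge3$, this arc contains a second hole $H'\ne H$ of $T_n$.

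Starting from $H'$, pass to predecessors until reaching a hole that contains a critical value $v_j$. Lengths are divided by $d$ at each step. Since the holes of $T_0$ are longer than $H'$, the process does stop, say after $b\ge0$ steps. By the choice of $H$ we have $d^{-b}|H'|\ge|H|$, so $b\le D+1$. Moreover $\sigma^bv_j\in H'$, and therefore
$$0<\dist(\sigma^bv_j,v_i)\le d^{-D/4}.$$
For large $D$ this is impossible, by \eqref{dioph} if $b\ge1$, and by the finiteness of the set of critical values if $b=0$.
\done

\part*{Chapter 3: Counting Critical Portraits}

\section{Introduction}\label{s9}

Let $f$ have all cycles repelling. By (F2), we must count the portraits whose sets lie in classes of $\lambda(f)$. For a class $C$ put $\mu(C)=|\sigma C|$, so that $|C|=\delta(C)\mu(C)$. By (F1), two points of $C$ have the same image if and only if the number of holes between them is a multiple of $\mu(C)$. Put
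$$F(\delta,\mu)=\frac1\delta\binom{\delta\mu}{\delta-1}.$$
In Section~\ref{s10} we show that each critical class contributes the factor $F(\delta(C),\mu(C))$. In Section~\ref{s11} we maximize the product.

\medskip
\noindent{\bf Example:} The cubic polynomial in~\cite[\S14]{K1} with six rays at its double critical point has $F(3,2)=5$ portraits. The one with two and four rays at its simple critical points has $F(2,1)F(2,2)=2$. Both numbers agree with the lists given there.

\section{The Formula}\label{s10}

By a {\it family} we mean a collection of pairwise unlinked sets $B$, each with $|B|\ge2$ and $|\sigma B|=1$. Its {\it rank} is $\rho=\sum(|B|-1)$. The convex hulls of its sets cut the disk into $\rho+1$ pieces. Each piece meets the circle in a set whose length is a positive multiple of $1/d$. So $\rho\le d-1$, and the families of rank $d-1$ are the critical portraits.

\begin{lemma}\label{krew}
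Let $C$ be a class, with $\delta=\delta(C)$ and $\mu=\mu(C)$. A family of subsets of $C$ has rank at most $\delta-1$, and exactly $F(\delta,\mu)$ such families have rank $\delta-1$.
\end{lemma}

\pf{Proof}
Consider any collection of pairwise unlinked subsets of $C$, each with at least two points, and let $\rho=\sum(|B|-1)$. Group the $\delta\mu$ holes of $C$ according to the piece of the disk that they touch. This gives a non-crossing partition of the holes into $\rho+1$ blocks. The correspondence is the Kreweras complement, which is a bijection onto all non-crossing partitions.

The collection is a family if and only if every side of every convex hull cuts off a multiple of $\mu$ holes. The holes cut off by a side form a union of blocks. Conversely, each block is the complement of the holes cut off by the sides of its piece. So we have a family if and only if the size of every block is a multiple of $\mu$. Hence $\rho+1\le\delta$, with equality exactly when all blocks have size $\mu$.

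By Kreweras' formula~\cite{Kr}, the number of non-crossing partitions of $n=\delta\mu$ objects into $\delta$ blocks of size $\mu$ is $n!/\big((n-\delta+1)!\,\delta!\big)$. This equals $F(\delta,\mu)$.
\done

A union of families from distinct classes is a family, so $\sum_C(\delta(C)-1)\le d-1$. Equality holds because, by (F2), at least one portrait generates the lamination. So the generating portraits are exactly the unions of one family of rank $\delta(C)-1$ from each critical class $C$. This proves the formula in Theorem~\ref{Cth}.

\section{The Optimal Bound}\label{s11}

\pf{End of the proof of Theorem~\ref{Cth}}
The ratio of consecutive terms of the sequence $\delta^{\delta-1}/\delta!$ is $(1+1/\delta)^{\delta-1}\le2^{\delta-1}$. Hence
\begin{equation}\label{Fb}
F(\delta,\mu)\le\frac{(\delta\mu)^{\delta-1}}{\delta!}\le\prod_{u=0}^{\delta-2}(2^u\mu).
\end{equation}

Suppose that no critical point is pre-periodic. Then all critical classes are irrational. List them as $C_1,C_2,\dots$, with the all-critical ones first, and so that any critical class in the forward orbit of $\sigma C_i$ comes before $C_i$. Put $s_i=\sum_{j<i}(\delta(C_j)-1)$. We claim that
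$$\mu(C_i)\le2^{s_i+1}.$$
Indeed, $\mu(C_i)=k\prod\delta(C_j)$, where $k$ is the eventual cardinality of $C_i$ and the product runs over the critical classes in the orbit of $\sigma C_i$. Each factor satisfies $\delta(C_j)\le2^{\delta(C_j)-1}$, which settles the case $k\le2$. If $k\ge3$, then (F6) gives $k-1$ all-critical classes. They come before $C_i$ and are not in its orbit. So they contribute at least $k-1$ more to $s_i$, and we use $k\le2^{k-1}$.

By \eqref{Fb}, the factor of $C_i$ is at most the product of the numbers $2^e$ with $s_i<e\le s_i+\delta(C_i)-1$. As $i$ varies, $e$ runs once through $1,\dots,d-1$. So the number of portraits is at most $2^{d(d-1)/2}$.

\smallskip
To see that the bound is attained, let $t$ be the angle whose expansion in base $d$ is the Thue--Morse sequence. The closure of its orbit contains no rational angle. Let $\cp=\cp^{Ch}+x$, with $x$ so small that the observation at the start of Section~\ref{s7} applies to $t$. Iterated preimages are dense, so we can choose $x$ such that a positive iterate maps $\cp_1$ to $t$, and a positive iterate maps $\cp_{i+1}$ into $\cp_i$ for $1\le i\le d-2$.

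The itinerary of $t$ is not eventually periodic. Indeed, modulo $t\mapsto-t$, the map $\sigma$ is a $d$-fold tent map whose laps are the classes of $\cp^{Ch}$. So if $\sigma^at$ and $\sigma^bt$ have the same itinerary, then $\sigma^at=\pm\sigma^bt$, and this forces $a=b$. Therefore $\cp$ has aperiodic kneading.

Take $f\in I(\cp)$. By (F3), $t$ and $-t$ are equivalent. The classes $C_i\supset\cp_i$ are irrational and lie on one orbit, so they are distinct. Hence they are all the critical classes, each has degree $2$, and no critical point is pre-periodic. We have $\mu(C_1)\ge2$ and $\mu(C_{i+1})\ge|C_i|=2\mu(C_i)$. Since $F(2,\mu)=\mu$, the number of portraits is at least $\prod_{i=1}^{d-1}2^i=2^{d(d-1)/2}$.
\done

\begin{thebibliography}{BCLOS}

\bibitem[BCLOS]{BCLOS} A. Blokh, D. Childers, G. Levin, L. Oversteegen and D. Schleicher, {\it An extended Fatou--Shishikura inequality and wandering branch continua for polynomials}, Adv. Math. 288 (2016), 1121--1174.

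\bibitem[BCO1]{BCO1} A. Blokh, C. Curry and L. Oversteegen, {\it Cubic critical portraits and polynomials with wandering gaps}, arXiv:1003.4467.

\bibitem[BCO2]{BCO2} A. Blokh, C. Curry and L. Oversteegen, {\it Density of orbits in laminations and the space of critical portraits}, arXiv:1104.4130.

\bibitem[BL]{BL} A. Blokh and G. Levin, {\it An inequality for laminations, Julia sets and ``growing trees''}, Ergodic Theory Dynam. Systems 22 (2002), 63--97.

\bibitem[BO1]{BO1} A. Blokh and L. Oversteegen, {\it Wandering triangles exist}, C. R. Math. Acad. Sci. Paris 339 (2004), 365--370.

\bibitem[BO2]{BO2} A. Blokh and L. Oversteegen, {\it Wandering gaps for weakly hyperbolic polynomials}, in: Complex Dynamics, A K Peters, 2009, 139--168.

\bibitem[BCR]{BCR} X. Buff, J. Canela and P. Roesch, {\it Julia sets with a wandering branching point}, arXiv:1801.09539.

\bibitem[C]{C} D. Childers, {\it Wandering polygons and recurrent critical leaves}, Ergodic Theory Dynam. Systems 27 (2007), 87--107; arXiv:math/0505627.

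\bibitem[GV]{GV} T. Gauthier and G. Vigny, {\it Distribution of postcritically finite polynomials III: Combinatorial continuity}, arXiv:1602.00925.

\bibitem[GM]{GM} L. Goldberg and J. Milnor, {\it Fixed points of polynomial maps. II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 51--98.

\bibitem[H]{H} F. Hilton, {\it Finite dynamical laminations}, arXiv:2408.01353.

\bibitem[K1]{K1} J. Kiwi, {\it Rational rays and critical portraits of complex polynomials}, Stony Brook IMS Preprint 1997/15; arXiv:math/9710212.

\bibitem[K2]{K2} J. Kiwi, {\it Wandering orbit portraits}, Trans. Amer. Math. Soc. 354 (2002), 1473--1485.

\bibitem[K3]{K3} J. Kiwi, {\it Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. 91 (2005), 215--248.

\bibitem[KvS]{KvS} O. Kozlovski and S. van Strien, {\it Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials}, Proc. London Math. Soc. 99 (2009), 275--296.

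\bibitem[Kr]{Kr} G. Kreweras, {\it Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972), 333--350.

\bibitem[T]{T} W. Thurston, {\it On the geometry and dynamics of iterated rational maps}, in: Complex Dynamics, A K Peters, 2009, 3--137.

\end{thebibliography}

\end{document}
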